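\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheoremstyle{runin}{\bigskipamount}{\bigskipamount}%
{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{runin}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{pf}[1][Proof]{\par{\bf #1:}\ \ignorespaces}%
{\ $\blacksquare$\par\bigskip}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
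\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\begin{center}
{\Large\bf
Density of periodic orbits\\[2mm]
and boundedness of MBM classes\\[2mm]
without Ratner theory\\[4mm]
}
Claude. Autonomous unpublished manuscript
\end{center}

{\small \hspace{0.1\linewidth}
\begin{minipage}[t]{0.75\linewidth}
{\bf Abstract} \\
Let $R$ be a set of primitive negative vectors in a lattice of
signature $(p,q)$, with $p\geq 1$, $q\geq 2$, $p+q\geq 4$, which is a
union of infinitely many orbits of an arithmetic group. Amerik and
Verbitsky proved that the positive $p$-planes orthogonal to some
vector of $R$ are dense among all positive $p$-planes, and deduced
that primitive MBM classes on a hyperk\"ahler manifold with
$b_2\geq 5$ have bounded squares. We give a short proof of this
theorem and of its version for maximal subgroups of simple Lie groups.
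It uses no classification of invariant measures, no linearization, no
non-divergence estimate and no spectral gap. The dynamical input
consists of the theorems of Poincar\'e, Birkhoff and Moore and the
ergodic decomposition.
\end{minipage}
}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The following density theorem is due to Amerik and Verbitsky, who
obtained it for $p=1$ in \cite{AV:cone} and in general in
\cite[Theorem 1.2]{AV:orbits}.

\begin{theorem}\label{main}
Let $V_\Z$ be a lattice with an integral quadratic form of signature
$(p,q)$, where $p\geq 1$, $q\geq 2$ and $(p,q)\neq(1,2)$, and let
$\Gr_+$ be the space of positive definite $p$-planes in
$V=V_\Z\otimes\R$. Take a subgroup $\Gamma\subset O(V_\Z)$ of finite
index and a $\Gamma$-invariant set $R\subset V_\Z$ of primitive
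vectors of negative square. If $R$ consists of infinitely many
$\Gamma$-orbits, then
\[
R^\bot=\{W\in\Gr_+\ \mid\ W\perp r \text{ for some } r\in R\}
\]
is dense in $\Gr_+$.
\end{theorem}

Primitivity is tacit in \cite{AV:orbits}. Since $R^\bot$ does not
distinguish a vector from its multiples, for arbitrary rational
vectors one has to count orbits of lines. The aim of this note is to
prove Theorem \ref{main} using only classical ergodic theory.

\bigskip

The theorem owes its interest to hyperk\"ahler geometry. The walls of
the K\"ahler cone of a hyperk\"ahler manifold are orthogonal to certain
negative integral classes, called {\bf MBM classes} (\cite{AV:MBM}),
and a bound on their squares is the main step towards the
Morrison--Kawamata cone conjecture for these manifolds. Theorem
\ref{main} gives a bound which is uniform in deformations. We recall
the definitions and the deduction in Section \ref{HK}.

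\begin{corollary}\label{MBM}
(\cite[Theorem 3.17]{AV:orbits})
On a simple hyperk\"ahler manifold $M$ with $b_2(M)\geq 5$, the
primitive MBM classes in $H^2(M,\Z)$ form finitely many monodromy
orbits. Their Beauville--Bogomolov--Fujiki squares are thus bounded in
terms of the deformation type of $M$.
\end{corollary}

As in \cite{AV:orbits}, we obtain Theorem \ref{main} from a statement
about Lie groups. Throughout, $G\subset GL(n,\R)$ is the identity
component of the group of real points of a semisimple algebraic group
defined over $\Q$, and $\g$ is its Lie algebra. A subgroup
$\Gamma\subset G$ is {\bf arithmetic} if it is commensurable with
$G\cap GL(n,\Z)$.

\begin{definition}
A connected closed subgroup $H\subset G$ is {\bf admissible} if it is
semisimple without compact factors, and its Lie algebra $\h$ is a
maximal proper subalgebra of $\g$ which is not an ideal. An $H$-orbit
in $\Gamma\backslash G$ is {\bf periodic} if it carries an
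$H$-invariant probability measure.
\end{definition}

\begin{theorem}\label{periodic}
Let $\Gamma\subset G$ be arithmetic and $H\subset G$ admissible. Then
any infinite set of periodic $H$-orbits has dense union in
$\Gamma\backslash G$.
\end{theorem}

We allow $G$ to be semisimple in order to include $SO^+(2,2)$. For
simple groups we recover the general density theorem
\cite[Theorem 1.7]{AV:orbits}, in the following form.

\begin{theorem}\label{general}
Suppose that $G$ is simple, $\Gamma\subset G$ is arithmetic and
$K\subset G$ is maximal compact. Let $P$ be maximal among the proper
connected closed subgroups of $G$ and generated by unipotents, and let
$S\subset G/K$ be a $P$-orbit. Let $\{S_i=g_iS\}$ be a
$\Gamma$-invariant family such that $\Gamma$ meets each $g_iPg_i^{-1}$
in a lattice; this holds when these groups are defined over $\Q$. If
the family is infinite modulo $\Gamma$, then $\bigcup_i S_i$ is dense
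in $G/K$.
\end{theorem}

\begin{remark}
In \cite{AV:orbits} the group $P$ is called maximal parabolic. A proper
parabolic subgroup in the usual sense is transitive on $G/K$ and is not
generated by unipotents; the property used there, and enjoyed by the
stabilizer of a negative vector, is maximality. We have also spelled
out two conditions on which the proof in \cite{AV:orbits} relies: the
orbits have finite volume, and they are translates of one orbit. The
second one cannot be dropped. In hyperbolic space, the hypersurfaces
at distances $1,\frac12,\frac13,\dots$ from the $\Gamma$-translates of
a rational hyperplane do not have dense union.
\end{remark}

Theorem \ref{periodic} is known. The argument of \cite{AV:orbits}
derives it from the equidistribution theorem of Mozes and Shah
\cite{MS}, which rests on Ratner's classification of measures
\cite{Ratner} and on the linearization method \cite{DM}, and from the
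non-divergence theorem of \cite{EMS}. For semisimple $H$ the
classification has shorter proofs, given by Einsiedler \cite{E} and by
Einsiedler, Margulis and Venkatesh \cite[Section 2]{EMV}. To pass to
limits of periodic orbits, \cite{EMV} uses in addition a uniform
spectral gap from the theory of automorphic forms, and the estimates of
\cite{KM}. Such limits can also be controlled by Margulis functions
(\cite{BQ}, \cite{MO}), and for hyperbolic manifolds there is a
topological approach through unipotent orbit closures (see \cite{LO}).

Our proof is shorter for two reasons. First, one lemma, an immediate
consequence of Poincar\'e recurrence, shows both that invariant
measures do not escape to infinity and that they do not accumulate on
a periodic orbit. Either event would produce an $H$-invariant measure
on the set of non-zero solvable subalgebras of $\g$, and there is none.
Second, we want density and not equidistribution, so we only need the
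support of an ergodic measure. To find it, it is enough to follow the
trajectory of one generic point, whereas identifying the measure
requires pairs of nearby, uniformly generic points.

The ingredients have the following sources. The plan of taking a limit
measure and discarding countably many periodic orbits is that of
Benoist and Quint \cite{BQ}. The recurrence argument in Lemma
\ref{solvable} is Furstenberg's \cite{F}. Proposition \ref{tight}
adapts Gelander's proof of the Kazhdan--Margulis theorem \cite{G} to
measures invariant under a subgroup. A blow-up is combined with
recurrence, as in Proposition \ref{blowup}, in Miller's work on
totally geodesic submanifolds \cite[Proposition 4.6]{Miller}. In
Proposition \ref{support}, the use of polynomial divergence goes back
to Margulis \cite{Margulis} and Ratner, the invariant complement is
used as in \cite{E}, and the final dimension count is familiar from
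control theory \cite{Krener}. Our contribution is to show that these
simple arguments suffice for the whole theorem.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Homogeneous dynamics, maximal subgroups and
Poincar\'e recurrence}\label{groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation and classical facts}

Let $G$, $\Gamma$, $H$ be as in Theorem \ref{periodic}, and let $G$ act
on $X=\Gamma\backslash G$ on the right. Periodic orbits lift to periodic
orbits under finite coverings, so we may assume
$\Gamma\subset GL(n,\Z)$. Fix a norm on $\g$ and an $\Ad(H)$-invariant
decomposition $\g=\h\oplus\rr$, which exists because $H$ is semisimple.
Let $\g_\Z\subset\g$ be the lattice of integer matrices, and for
$x=\Gamma g\in X$ put $\Lambda_x=\Ad(g^{-1})\g_\Z$. Measures are Borel,
and their convergence is weak convergence. We use three standard facts.

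\begin{description}
\item[(A)] An arithmetic subgroup of a semisimple group is a lattice
(\cite{BHC}). A periodic orbit is a closed embedded submanifold of $X$
(\cite[Theorem 1.13]{Rag}).

\item[(B)] (Mahler's criterion; \cite[Theorem 1.13 and Chapter X]{Rag})
For $\epsilon>0$, the set $X_\epsilon$ of all $x\in X$ such that
$\Lambda_x$ has no non-zero vector of norm less than $\epsilon$ is
compact.

\item[(C)] (Moore's theorem; \cite{Moore}) Let $L$ be a connected linear
semisimple Lie group, and $u$ a nilpotent element of its Lie algebra
which lies in no proper ideal. Then any ergodic action of $L$
preserving a probability measure remains ergodic when restricted to
$\{\exp(tu)\}$.
\end{description}

Choose a non-zero nilpotent element in each simple factor of $\h$, let
$u$ be their sum, and put $u_t=\exp(tu)$. Then $u$ lies in no proper
ideal of $\h$. By admissibility, the only ideal of $\g$ containing $\h$
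is $\g$, so $u$ lies in no proper ideal of $\g$ either. Thus (C) applies
to $u_t$ both for $L=H$ and for $L=G$.

\subsection{Limits of invariant measures}

Denote by $\Gr(\g)$ the Grassmannian of subspaces of $\g$ of all
dimensions.

\begin{lemma}\label{solvable}
Let $m$ be a finite $H$-invariant measure on $\Gr(\g)$. If almost every
$E\in\Gr(\g)$ is a solvable subalgebra, then almost every $E$ is zero.
\end{lemma}

\begin{pf}
Let $\{w_t\}\subset H$ be a unipotent one-parameter subgroup. The
Pl\"ucker coordinates of $\Ad(w_t)E$ are polynomials in $t$, so this
subspace has a limit as $t\to+\infty$, and the limit is fixed by
$\{w_t\}$. By Poincar\'e recurrence, almost every $E$ equals its limit.
Hence $\{w_t\}$ fixes the support of $m$ pointwise. Such subgroups
generate $H$, so $H$ does too. Now a solvable subalgebra $E$ normalized
by $H$ is an ideal in the subalgebra $\h+E$. By maximality this
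subalgebra is $\h$ or $\g$. Both are semisimple, so $E=0$.
\end{pf}

We apply the lemma first at infinity, and then along a periodic orbit.

\begin{proposition}\label{tight}
Any sequence $\mu_i$ of $H$-invariant probability measures on $X$ has a
subsequence which converges to an $H$-invariant probability measure.
\end{proposition}

\begin{pf}
The closed additive subgroups of $\g$ form a compact metrizable space
on which $GL(\g)$ acts continuously (\cite{Chabauty}). Here
$\Lambda_k\to\Lambda$ means that every point of $\Lambda$ is the limit
of a sequence $\xi_k\in\Lambda_k$, and all accumulation points of such
sequences lie in $\Lambda$. Let $\mathcal C$ be the closure of the
image of the continuous equivariant map $x\mapsto\Lambda_x$. Passing to
a subsequence, we may assume that the images of the $\mu_i$ converge to
an $H$-invariant probability measure $m$ on $\mathcal C$.

Each $\Lambda\in\mathcal C$ satisfies
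\[
[\xi,\eta]\in\Lambda,\qquad \Tr(\xi\eta)\in\Z
\qquad\text{for all }\xi,\eta\in\Lambda,
\]
because these conditions hold for $\Lambda_x$ and pass to limits. The
identity component $\Lambda^0$ is a vector subspace. By connectedness it
is a subalgebra on which $\Tr(\xi\eta)$ vanishes, so it is solvable by
Cartan's criterion. The map $\Lambda\mapsto\Lambda^0$ is equivariant.
It is Borel, since $\dim\Lambda^0$ is upper semicontinuous and the map
is continuous on each level set of this dimension. By Lemma
\ref{solvable}, $m$-almost every $\Lambda$ is discrete.

Let $D_\epsilon\subset\mathcal C$ be the closed set of subgroups
containing a vector $\xi$ with $\epsilon\leq|\xi|\leq2\epsilon$. A
discrete subgroup lies outside $D_\epsilon$ for all small $\epsilon$, so
$m(D_\epsilon)\to0$ as $\epsilon\to0$. If $x\notin X_\epsilon$, then
$\Lambda_x\in D_\epsilon$, as one sees by taking a multiple of a short
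vector. Therefore
$\limsup_i\mu_i(X\setminus X_\epsilon)\leq m(D_\epsilon)$. By (B) the
sequence is tight, and Prokhorov's theorem applies.
\end{pf}

\begin{proposition}\label{blowup}
Let $\mu_i\to\mu$ be $H$-invariant probability measures on $X$, and $Z$
a periodic orbit. If $\mu_i(Z)=0$ for all $i$, then $\mu(Z)=0$.
\end{proposition}

\begin{pf}
Let $\pi:\widetilde X\to X$ be the real blow-up of the closed
submanifold $Z$. Explicitly, near a point of $Z$ the points of $X$ are
uniquely written as $z\exp\xi$, with $z\in Z$ close to that point and
$\xi\in\rr$ small, and $\widetilde X$ consists of the triples
$(z,\xi,\ell)$, where $\ell\subset\rr$ is a line containing $\xi$. The
map $\pi$ is proper, it is a homeomorphism over $X\setminus Z$, and
$\pi^{-1}(Z)=Z\times\PP(\rr)$. Since
\[
z\exp(\xi)\,h=zh\,\exp(\Ad(h^{-1})\xi),
\]
the action of $H$ lifts continuously to $\widetilde X$, and the
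projection $\pi^{-1}(Z)\to\PP(\rr)$ is equivariant.

As $\mu_i(Z)=0$, the $\mu_i$ lift to invariant probability measures on
$\widetilde X$. The lifts are tight because $\pi$ is proper, so a
subsequence converges to an invariant measure $\widetilde\mu$ with
$\pi_*\widetilde\mu=\mu$. Restrict $\widetilde\mu$ to $\pi^{-1}(Z)$ and
project it to $\PP(\rr)$. We get an invariant measure of total mass
$\mu(Z)$ on the lines of $\g$. A line is a non-zero solvable
subalgebra, so this measure vanishes by Lemma \ref{solvable}.
\end{pf}

\begin{corollary}\label{countable}
There are at most countably many periodic orbits.
\end{corollary}

\begin{pf}
By Proposition \ref{blowup}, their invariant measures form a discrete
subset of the space of probability measures on $X$, which is separable
and metrizable.
\end{pf}

\subsection{Supports of ergodic measures}

\begin{proposition}\label{support}
Let $\nu$ be an ergodic $H$-invariant probability measure on $X$ which
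is not carried by a single orbit. Then its support $Y$ equals $X$.
\end{proposition}

\begin{pf}
The set $\Sigma=\{g\in G\mid Yg\subset Y\}$ is a semigroup containing
$H$. We shall show that it has non-empty interior. Then so does $Y$.
Being $u_t$-invariant, $Y$ has full Haar measure by (C) for $G$, and
being closed, it equals $X$.

\medskip

{\bf Step 1: A generic point.} By (C) for $H$, the measure $\nu$ is
ergodic for $u_t$. Birkhoff's theorem gives a point $x\in Y$ such that,
for each $O$ in a countable base of open sets, the trajectory $xu_t$,
$0\leq t\leq T$, spends time $\nu(O)T+o(T)$ in $O$. If $O$ meets $Y$ and
$0<\delta<1$, the trajectory therefore visits $O$ during
$[(1-\delta)T,T]$ for all large $T$. Letting $O$ shrink to a point and
$\delta$ tend to zero, we obtain:
\begin{equation}\label{generic}
\begin{gathered}
\text{for any $y\in Y$ and any $T_k\to\infty$, there are
$s_k\in[0,1]$}\\
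\text{such that $s_k\to1$ and $xu_{s_kT_k}\to y$.}
\end{gathered}
\end{equation}

There are non-zero $\xi_k\in\rr$ with $\xi_k\to0$ and $x\exp\xi_k\in Y$.
Indeed, the map $\rr\times H\to X$, $(\xi,h)\mapsto x\exp(\xi)h$, is a
local diffeomorphism at $(0,1)$, and $Y$ is $H$-invariant. So otherwise
$xH$ would contain a neighbourhood of $x$ in $Y$. It would then have
positive measure, hence full measure by ergodicity.

\medskip

{\bf Step 2: $\Sigma$ contains $\exp\xi$ for arbitrarily small non-zero
$\xi\in\rr$.} Fix $\epsilon>0$; we may assume $|\xi_k|<\epsilon$ for all
$k$. The maps $f_k(t)=\Ad(u_{-t})\xi_k$ are $\rr$-valued polynomials of
degree less than $\dim\g$, and
\begin{equation}\label{drift}
xu_t\exp f_k(t)=x\exp(\xi_k)\,u_t\in Y\qquad\text{for all }t.
\end{equation}
If some $f_k$ is constant, then $\exp\xi_k\in\Sigma$, because the points
$xu_t$ are dense in $Y$. Otherwise, let $T_k>0$ be the first time at
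which $|f_k|=\epsilon$. Since $\xi_k\to0$, we have $T_k\to\infty$. The
polynomials $s\mapsto f_k(sT_k)$ have bounded degree and are bounded by
$\epsilon$ on $[0,1]$. After passing to a subsequence, they converge
uniformly on $[0,1]$ to a polynomial $f$ with $|f(1)|=\epsilon$. Given
$y\in Y$, choose $s_k$ by \eqref{generic} and put $t=s_kT_k$ in
\eqref{drift}. In the limit we get $y\exp f(1)\in Y$. As $f$ does not
depend on $y$, this means that $\exp f(1)\in\Sigma$.

\medskip

{\bf Step 3: $\Sigma$ has non-empty interior.} The subspace
$\mathfrak a=\sum_{g\in\Sigma}\Ad(g)\h$ is mapped into itself, hence
onto itself, by every element of $\Sigma$. Its stabilizer is thus a
closed subgroup containing $\Sigma$. By Step 2, the Lie algebra of this
subgroup is strictly larger than $\h$, so it is $\g$. Therefore
$\mathfrak a$ is an ideal containing $\h$, that is, $\mathfrak a=\g$.

Among all finite sequences $g_1,\dots,g_l\in\Sigma$, choose one for
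which
\[
\mathfrak b=\Ad(g_1)\h+\Ad(g_1g_2)\h+\dots+\Ad(g_1\cdots g_l)\h
\]
has the largest dimension. Appending any $g\in\Sigma$ does not enlarge
$\mathfrak b$, so $\mathfrak b\supset\Ad(g_1\cdots g_l)\mathfrak a=\g$.
But up to a right translation, $\mathfrak b$ is the image of the
differential at $(1,\dots,1)$ of the map
\[
H^l\to G,\qquad (h_1,\dots,h_l)\mapsto g_1h_1g_2h_2\cdots g_lh_l.
\]
The image of this map lies in $\Sigma$ and, the differential being
surjective, contains an open set.
\end{pf}

\subsection{The density theorems}

\begin{pf}[Proof of Theorem \ref{periodic}]
Let $Z_1,Z_2,\dots$ be distinct periodic orbits, $\mu_i$ their invariant
probability measures, and $F$ the closure of their union. By
Proposition \ref{tight}, we may assume that the $\mu_i$ converge to an
invariant probability measure $\mu$; then $\mu(F)=1$. A given periodic
orbit is null for all the $\mu_i$ but at most one, so it is $\mu$-null by
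Proposition \ref{blowup}. By Corollary \ref{countable}, the union of
all periodic orbits is $\mu$-null. Hence almost every ergodic component
of $\mu$ is carried by $F$ and gives no mass to periodic orbits. By
Proposition \ref{support}, such a component has support $X$. Thus $F=X$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $G=SO^+(V)$ be the identity component of $O(V)$, and replace
$\Gamma$ by $\Gamma\cap G$. Fix a negative vector $v$ and a positive
$p$-plane $W_0\subset v^\bot$, and let $H=SO^+(v^\bot)$. The space
$v^\bot$ is indefinite of dimension at least $3$, so $H$ is semisimple
without compact factors. The $H$-module
$\g/\h\cong\Lambda^2V/\Lambda^2(v^\bot)\cong v^\bot$ is irreducible and
non-trivial. Hence $\h$ is maximal and is not an ideal, and $H$ is
admissible.

The group $G$ is transitive on negative lines, so for each $r\in R$ we
can choose $g_r\in G$ with $g_rv\in\R r$. Then
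$g_rHg_r^{-1}=SO^+(r^\bot)$ is defined over $\Q$, and the orbit
$\Gamma g_rH$ is periodic by (A). An equality
$\Gamma g_rH=\Gamma g_{r'}H$ implies $r'\in\pm\Gamma r$, since both
vectors are primitive. We thus have infinitely many periodic orbits,
and $\bigcup_r\Gamma g_rH$ is dense in $G$ by Theorem \ref{periodic}. As
$G$ is transitive on $\Gr_+$, the planes $\gamma g_rhW_0$, with
$\gamma\in\Gamma$, $r\in R$, $h\in H$, are dense in $\Gr_+$. Such a
plane is orthogonal to $\gamma r\in R$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{general}]
Let us check that $P$ is admissible. If a proper subalgebra
$\mathfrak l\subset\g$ contains the Lie algebra $\mathfrak p\neq0$ of
$P$, then the identity component of the normalizer of $\mathfrak l$ is a
proper subgroup containing $P$, hence equal to $P$. So $\mathfrak p$ is
maximal, and $P$ is the identity component of an algebraic group. The
normalizer of a non-trivial unipotent subgroup lies in a proper
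parabolic subgroup (\cite{BT}). If $P$ had a non-trivial unipotent
radical, it would therefore be the identity component of a proper
parabolic subgroup. Such a group is not unimodular, whereas a group
generated by unipotents is. Thus $P$ is reductive and generated by
unipotents, hence semisimple without compact factors.

The orbits $\Gamma g_iP$ are periodic by assumption (in the rational
case, by (A)), and $\Gamma g_iP=\Gamma g_jP$ implies that $S_i$ and $S_j$
are $\Gamma$-equivalent. By Theorem \ref{periodic},
$\bigcup_i\Gamma g_iP$ is dense in $G$. Applying this set to a point of
$S$, we obtain $\bigcup_iS_i$.
\end{pf}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hyperk\"ahler manifolds and boundedness of MBM classes}
\label{HK}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The deduction of Corollary \ref{MBM} follows \cite{AV:orbits}. We
include it to show which geometric results are needed.

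\subsection{Monodromy and MBM classes}

A {\bf simple hyperk\"ahler manifold} is a simply connected compact
K\"ahler manifold $M$ such that $H^{2,0}(M)$ is spanned by a symplectic
form $\sigma$. The lattice $H^2(M,\Z)$ carries the integral,
deformation invariant {\bf Beauville--Bogomolov--Fujiki form}, of
signature $(3,b_2-3)$ (\cite{Beauville}). The plane
$\langle\Re\sigma,\Im\sigma\rangle$ is positive, its orthogonal
complement is $H^{1,1}(M,\R)$, and K\"ahler classes have positive
square. The {\bf monodromy group} consists of the isometries of
$H^2(M,\Z)$ obtained by parallel transport in families of such
manifolds.

\begin{theorem}\label{monodromy}
(\cite{V}; see also \cite{BL})
If $b_2(M)\geq5$, the monodromy group has finite index in
$O(H^2(M,\Z))$.
\end{theorem}

\begin{definition}
A negative integral $(1,1)$-class $z$ is {\bf MBM} if, for some
monodromy operator $\gamma$ preserving the Hodge decomposition, the
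hyperplane $\gamma(z)^\bot\subset H^{1,1}(M,\R)$ contains a codimension
one face of the K\"ahler cone of a bimeromorphic hyperk\"ahler model of
$M$. An arbitrary class in $H^2(M,\Z)$ is {\bf MBM} if parallel
transport takes it to an MBM class of type $(1,1)$ on some deformation
of $M$.
\end{definition}

The set of MBM classes in $H^2(M,\Z)$ is monodromy invariant by
definition.

\begin{theorem}\label{walls}
(\cite[Corollary 5.13 and Theorem 6.2]{AV:MBM})
An MBM class is MBM, in the first sense, on every deformation where it
has type $(1,1)$. On such a deformation it is not orthogonal to any
K\"ahler class.
\end{theorem}

\subsection{Positive 3-planes}

The next lemma is the easy part of the description of the Teichm\"uller
space of hyperk\"ahler structures in \cite[Theorem 4.9]{AV:Teich}.

\begin{lemma}\label{open}
There is a non-empty open set of positive $3$-planes in $H^2(M,\R)$,
none of which is orthogonal to an MBM class.
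\end{lemma}

\begin{pf}
Let $\omega$ be a K\"ahler class. Any $3$-plane $W$ close to
$\langle\Re\sigma,\Im\sigma,\omega\rangle$ is an orthogonal sum
$\Pi\oplus\R\omega'$, with $\Pi$ close to
$\langle\Re\sigma,\Im\sigma\rangle$ and $\omega'$ close to $\omega$. By
the local Torelli theorem (\cite{Beauville}),
$\Pi=\langle\Re\sigma',\Im\sigma'\rangle$ for a small deformation
$(M',\sigma')$ of $(M,\sigma)$. Then $\omega'$ has type $(1,1)$ on $M'$.
It is K\"ahler, because in a family the K\"ahler classes are open among
the real $(1,1)$-classes (\cite{KS}). A class orthogonal to $W$ has
type $(1,1)$ on $M'$ and is orthogonal to $\omega'$, so it is not MBM by
Theorem \ref{walls}.
\end{pf}

\begin{pf}[Proof of Corollary \ref{MBM}]
Take $V_\Z=H^2(M,\Z)$, of signature $(3,b_2-3)$ with $b_2-3\geq2$. Let
$\Gamma$ be the monodromy group, which has finite index by Theorem
\ref{monodromy}, and $R$ the set of primitive MBM classes. By Lemma
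\ref{open}, $R^\bot$ is not dense. By Theorem \ref{main}, $R$ consists
of finitely many $\Gamma$-orbits, so the form takes finitely many values
on $R$. Parallel transport preserves both the form and $R$, so these
values depend only on the deformation type.
\end{pf}

As observed in \cite{AV:orbits}, Huybrechts' theorem on the finiteness
of the number of deformation types \cite{Huybrechts} then gives a bound
depending only on the underlying manifold.

\end{document}
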